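# The canonical degree of curves with few nodes, and the optimality of the slope 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciliberto and Roulleau bounded the canonical degree of a negative curve of geometric genus $g$ by $3(g-1)+O(\sqrt g)$ on surfaces of non-negative Kodaira dimension, and deduced a finiteness theorem. We remove the hypothesis on the Kodaira dimension from their bound. In both results we replace negativity by a much weaker condition on the number of ordinary double and triple points. We then prove that the constant 3 is optimal in our statements. The examples also show that the Harbourne constant of the complex projective plane is $-\infty$.

## 1. Results

Surfaces are smooth, complex and projective. Curves are reduced and irreducible. A curve $C\subset X$ is *negative* if $C^2<0$. We write $g$ for its geometric genus and put
$$\gamma=g-1,\qquad k=K_X\cdot C,\qquad \delta=p_a(C)-g .$$
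Let $t$ be the **number of ordinary double and ordinary triple points** of $C$. Then $t\le\delta$, with equality only if all singularities of $C$ are nodes. Let $\rho$ be the Picard number, and set
$$a=a(X)=\begin{cases}3c_2(X)-K_X^2&\text{if }\kappa(X)\ge0,\\ 4(\rho(X)-1)&\text{if }\kappa(X)=-\infty .\end{cases}$$
Thus $a\geq 0$, and the two formulas agree for rational surfaces.

### Previous results

* For $\kappa(X)\geq0$, Miyaoka [M08, Theorem 1.3] proved inequality (2) below with $\delta$ in place of $t$. Sabatino [S] gave a logarithmic version.

* From this, Ciliberto and Roulleau [CR, Theorem 1.1] deduced two statements. **(A)** If $\kappa(X)\ge0$ and $C\not\cong\mathbb P^1$ is negative, then
$$k\le 3\gamma+\tfrac34a+\tfrac14\sqrt{9a^2+24a\gamma}.\tag{1}$$
**(B)** If $X$ is of general type and $\epsilon>0$, only finitely many negative curves satisfy $k\ge(3+\epsilon)\gamma>0$. Their version for arbitrary surfaces [CR, Theorem 3.1] has an extra term proportional to the degree of $C$.

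* Lu and Miyaoka [LM, Theorem 1] proved $k\le4\gamma+3c_2-K_X^2+t$ whenever $K_X+C$ is $\mathbb Q$-effective. See [CF] for a complementary case.

* Hao [H] bounded $-C^2$ linearly in $g$ on every surface. For $g\ge 1$ on a blow-up of $\mathbb P^2$ at $r$ points with $h^0(-K)=0$, his bound is $-C^2\le2\gamma+4r$.

* The *Harbourne constant* $H(\mathbb P^2)$ of [B+] is the infimum of $\widetilde C^2/r$, where $\widetilde C$ is the strict transform of a reduced plane divisor under the blow-up of $r$ distinct points. Its finiteness would imply bounded negativity for all these blow-ups; see also [DHS]. The best earlier estimate I know is Roulleau's $H(\mathbb P^2)\le-4$ [R].

### New results

Call $C$ *admissible* if it is not isomorphic to $\mathbb P^1$ and is not a section of the ruling of an irrational ruled surface. Sections must be excluded below, because negative sections of geometrically ruled surfaces have $a=4$ and arbitrarily large $k$.

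**Theorem A.** *Let $C$ be a curve on any surface $X$. If $\kappa(X)=-\infty$, assume that $C$ is admissible and $k\ge0$. Then*
$$a-2\alpha(k-3\gamma)+\alpha^2(k-2\gamma+t)\ge0\qquad\text{for all }\alpha\in[0,1].\tag{2}$$
*In particular, if $\gamma+t\ge0$, then*
$$k\le3\gamma+\tfrac a2+\sqrt{\tfrac{a^2}4+a(\gamma+t)} .\tag{3}$$

Inequality (2) sharpens Miyaoka's for every curve with a singularity other than a node. Compared with the Lu–Miyaoka bound, (3) lowers the slope from 4 to 3, and it grows like $\sqrt t$ instead of $t$.

**Corollary.** *Inequality (1) holds for every admissible negative curve on every surface. If moreover $g\ge1$, then*
$$-C^2\le\gamma+\tfrac a2+\sqrt{\tfrac{a^2}4+a\gamma}.$$

On a blow-up of $\mathbb P^2$ at $r$ arbitrary points this reads $-C^2\le\gamma+2r+2\sqrt{r^2+r\gamma}$, which halves Hao's slope.

**Theorem B.** *Let $X$ be of general type. Let $\epsilon,\eta,M>0$ satisfy $a\eta<\big(\frac{\epsilon}{3+\epsilon}\big)^2$. Then only finitely many curves on $X$, of any genus and any self-intersection, satisfy*
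$$k\ge(3+\epsilon)(g-1)\qquad\text{and}\qquad t\le\eta k^2+M .$$

This contains (B), since a negative curve has $t\le p_a<k/2+1$. It places no restriction on the other singularities of the curve.

In the next theorem, "blow-up" means a finite sequence of point blow-ups.

**Theorem C.** *There is a surface $S$ of general type such that the following hold for every $\epsilon\in(0,1)$.*

1. *Some fixed blow-up of $S$ contains a sequence of curves with $g\to\infty$, with $O(\sqrt g)$ singular points, and with $k\ge(3-\epsilon)(g-1)$.*
2. *There is a sequence of curves, lying on varying blow-ups of $S$, with*
$$g\to\infty,\qquad a=O(\sqrt g),\qquad k\ge(3-\epsilon)(g-1),\qquad C^2\le-(1-\epsilon)(g-1).$$
*The same holds with $\mathbb P^2$ in place of $S$.*

By part 1, the threshold 3 in Theorem B is optimal. By part 2, the slope 3 in (1) and the slope 1 in the Corollary are optimal for negative curves, even if an arbitrary error term $o(a^2)$ is allowed.

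**Theorem D.** *There is $c>0$ such that, for every large $r$, there are $r$ distinct points of $\mathbb P^2$ and an irreducible plane curve whose strict transform satisfies $\widetilde C^2\le-cr^2$. Hence $H(\mathbb P^2)=-\infty$. The quotient $\widetilde C^2/r$ remains unbounded below if the points are required to be exactly the singular points of the irreducible curve.*

In Theorems C(2) and D the surface varies with the curve. They therefore do not decide the Bounded Negativity Conjecture, nor whether 3 can be lowered for the negative curves on one fixed surface.

## 2. The basic inequality

This section refines the method of [M08], from which the orbifold cotangent bundle and its modification in Step 2 are taken. We use variable weights over the ordinary singular points and sharper local estimates. At $\alpha=1$, the special role of ordinary double and triple points was found in [LM].

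We use three known results.

**(M)** ([M84, §4]; this is the inequality underlying [M08] and [S].) Let $B$ be a simple normal crossing (SNC) divisor on a surface $Z$. If $\mathcal E\subset\Omega^1_Z(\log B)$ is locally free of rank 2 and $\det\mathcal E$ is $\mathbb Q$-effective, then $c_1(\mathcal E)^2\le3c_2(\mathcal E)$.

**(K)** (Kawamata; [L, Proposition 4.1.12].) Let $D$ be an SNC divisor on a surface $Y$. Given finitely many $\mathbb Q$-divisors supported on $D$, there is a finite cover $f:Z\to Y$, with $Z$ smooth and $f^{-1}(D)$ SNC, under which they all pull back to integral divisors.

**(Z)** ([M08, §2], [S, §2.1].) Let $L$ be a $\mathbb Q$-effective $\mathbb Q$-divisor, and let $\mathcal S$ be a finite set of curves with negative definite intersection matrix. There is a unique decomposition $L=P+N$ in which $N$ is an effective $\mathbb Q$-divisor supported on $\mathcal S$, and $P$ is non-negative on $\mathcal S$ and zero on the components of $N$. The divisor $P$ is $\mathbb Q$-effective, and $N$ increases with $\mathcal S$.

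In (Z), every effective $A$ supported on $\mathcal S$ satisfies
$$(L-A)^2=P^2-2P\cdot A+(N-A)^2\le P^2.\tag{4}$$

### The resolution

Let $X'\to X$ be the blow-up of the singular points of $C$. Continue to blow up points where the reduced total transform of $C$ is not SNC, until there are none. This gives $\pi:Y\to X$. Let $\widetilde C$ be the strict transform, $R$ the reduced exceptional divisor, and $D=\widetilde C+R$.

For the $i$-th centre we use the following notation:

* $m_i\ge1$ is the multiplicity there of the strict transform of $C$;
* $s_i\in\{0,1,2\}$ is the number of earlier exceptional curves through it;
* $E_i$ is the total transform on $Y$ of its exceptional curve.

The centres with $s_i=0$ are the singular points of $C$. Such a point is ordinary exactly when no further centre lies over it. Writing $K=K_X$, we have $E_i^2=-1$, $E_i\cdot E_j=0$ for $i\neq j$, and
$$K_Y=\pi^*K+\sum E_i,\quad \widetilde C=\pi^*C-\sum m_iE_i,\quad R=\sum(1-s_i)E_i,\quad 2\delta=\sum m_i(m_i-1).$$

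Define
$$F(\alpha)=3c_2(X)+6\alpha\gamma-(K+\alpha C)^2+\alpha^2(2\delta+t).$$
Adjunction gives $2\delta-C^2=k-2\gamma$. Hence $F(\alpha)$ is the left side of (2) with $3c_2-K^2$ in place of $a$.

**Proposition 1.** *Let $X$ be any surface and $\alpha\in[0,1]\cap\mathbb Q$. If $K_Y+\alpha\widetilde C$ is $\mathbb Q$-effective, then $F(\alpha)\ge0$.*

*Proof.* Write $x^\pm=\max(\pm x,0)$ and $z_i=\alpha m_i$. If the $i$-th centre is an ordinary singular point of $C\subset X$, put
$$b_i=\min\{1,(z_i/2-1)^+\}.$$
For all other centres put $b_i=0$.

Give each component $D_j$ of $D$ a weight $w_j$. The curve $\widetilde C$ has weight $1-\alpha$, the curve $E_i$ over an ordinary point has weight $b_i$, and all other components have weight 0. Set
$$L=K_Y+D-\sum w_jD_j=\pi^*(K+\alpha C)+\sum x_iE_i,\qquad x_i=2-s_i-b_i-z_i .$$
Since $L\ge K_Y+\alpha\widetilde C$, the divisor $L$ is $\mathbb Q$-effective.

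Let $L=P_1+N_1$ be the decomposition (Z) for the curves contracted by $Y\to X'$. Let $L=P+N$ be the decomposition for all $\pi$-exceptional curves. Then $N'=N-N_1$ satisfies $0\le N'\le N$. Hence
$$P_1=P+N',\qquad P\cdot N'=0,\qquad N'^2=P_1^2-P^2 .$$
By (K), choose $f:Z\to Y$ such that all $w_jD_j$, $N_1$ and $\frac12N'$ pull back to integral divisors.

**Step 1: the bundle.** Using residues, define
$$\mathcal E_0=\ker\Big(f^*\Omega^1_Y(\log D)\to\bigoplus_j\mathcal O_{w_jf^*D_j}\Big)\subset\Omega^1_Z(\log f^{-1}D).$$
The map is surjective and its target has projective dimension at most 1, so $\mathcal E_0$ is locally free. Its total Chern class is $f^*\big(c(\Omega^1_Y(\log D))\prod_j(1-w_jD_j)\big)$. Thus $c_1(\mathcal E_0)=f^*L$ and $c_2(\mathcal E_0)=e\deg f$, where
$$e=\chi(Y\setminus D)+\sum_j w_j\chi(D_j^\circ)+\sum_{j<l}w_jw_l\,D_j\cdot D_l .$$
Here $\chi$ is the topological Euler characteristic, and $D_j^\circ$ is $D_j$ minus the other components. We have
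$$\chi(\widetilde C^\circ)=-2\gamma-\sum(1-s_i)m_i,\qquad \chi(Y\setminus D)=c_2(X)-\#\mathrm{Sing}\,C-\chi(\widetilde C^\circ).$$
Therefore
$$e=c_2(X)+2\alpha\gamma-\#\mathrm{Sing}\,C+\sum(1-s_i)z_i+\sum b_i(2-z_i).\tag{5}$$

**Step 2: two modifications.** Let $o\in X'$ be a centre, and let $\xi$ be a local equation of the exceptional curve through $o$. Near the fibre of $Y\to X'$ over $o$, the form $\omega=d\xi/\xi$ is a section of $\Omega^1_Y(\log D)$. Its residue along every component of this fibre is a positive integer, so it vanishes nowhere on the fibre. Its residue along $\widetilde C$ is zero, and all other nearby components of $D$ have weight 0.

Hence $f^*\omega$ is a nowhere vanishing section of $\mathcal E_0$ near the preimage of $o$. Put $A=f^*N_1$. Taking wedge products with these sections gives a surjection $\mathcal E_0\to\det\mathcal E_0\otimes\mathcal O_A$. Its kernel $\mathcal E_1$ is locally free. Writing $c_1=c_1(\mathcal E_0)$, we find
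$$c(\mathcal E_1)=c(\mathcal E_0)\,\frac{1+c_1-A}{1+c_1}=1+(c_1-A)+c_2(\mathcal E_0).$$
So $c_1(\mathcal E_1)=f^*P_1$ and $c_2(\mathcal E_1)=e\deg f$.

The subsheaf $\mathcal E_2=\mathcal E_1(-\frac12f^*N')$ then has $c_1=f^*P$ and $c_2=(e-\frac14N'^2)\deg f$. Applying (M) to $\mathcal E_2$ gives
$$3e\ge P^2+\tfrac34N'^2=\tfrac14P^2+\tfrac34P_1^2 .$$
We bound $P^2$ by (4) with the divisor $\sum x_i^+E_i$, and $P_1^2$ by (4) with the divisor $\sum_{s_i\ge1}x_i^+E_i$. This yields
$$3e\ge(K+\alpha C)^2-\sum_i(x_i^-)^2-\tfrac34\sum_{s_i=0}(x_i^+)^2 .$$
Substituting (5), we obtain
$$3c_2(X)+6\alpha\gamma-(K+\alpha C)^2+\sum\phi_i\ge0,\tag{6}$$
where, dropping the index $i$,
$$\phi=\begin{cases}3(z-1)+3b(2-z)+(x^-)^2+\frac34(x^+)^2&\text{if }s=0,\\ ((z-1)^+)^2&\text{if }s=1,\\ z^2-3z&\text{if }s=2.\end{cases}$$

**Step 3: local estimates.** Put $\psi=\phi-\alpha^2m(m-1)=\phi-z^2+\alpha z$. By (6), it suffices to prove $\sum\psi_i\le\alpha^2t$. We treat each singular point of $C$ separately.

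*An ordinary point.* Substituting the value of $b$ gives $\phi=\frac34z^2$ for $z\le4$, and $\phi=z^2-2z+4$ for $z\ge4$. In the first case $\psi=\alpha^2m(4-m)/4$. In the second case $\psi\le4-z\le0$. So $\psi\le\alpha^2$ if $m\in\{2,3\}$, and $\psi\le0$ if $m\ge4$.

*A non-ordinary point.* The centres at and over this point satisfy the following bounds.

* If $s=0$ and $z\le2$, then $\psi=\alpha^2m(4-m)/4\le\alpha^2$.
* If $s=0$ and $z\ge2$, then $\phi=z^2-z+1$, so $\psi=1-(1-\alpha)z\le2\alpha-1\le\alpha^2$.
* If $s=1$, then $\phi\le\alpha^2(m-1)^2$, so $\psi\le-\alpha^2(m-1)\le 0$.
* If $s=2$, then $\psi=-(3-\alpha)z\le-\alpha^2$.

There is a centre $o\in X'$ over the point. If its multiplicity is at least 2, it has $\psi\le-\alpha^2$. Otherwise the curve is smooth at $o$ and tangent to the exceptional curve. In that case the next centre over $o$ has $s=2$, and so has $\psi\le-\alpha^2$. Either way, the non-ordinary point contributes at most 0 in total. ∎

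## 3. Proofs of Theorems A and B

*Proof of Theorem A.* By continuity we may take $\alpha$ rational. If $\kappa(X)\ge0$, Proposition 1 gives (2). Assume from now on that $\kappa(X)=-\infty$, and fix an ample divisor $H$.

**Claim.** *If $-(K+\alpha C)$ is not in the positive cone $\{x: x^2>0,\ x\cdot H>0\}$, then $F(\alpha)\ge\min\{0,\,3c_2+6\alpha\gamma\}$.*

Put $V=(K+\alpha C)^2-2\alpha^2\delta$. If $V\le0$, then $F(\alpha)\ge3c_2+6\alpha\gamma$ by the definition of $F$. If $V>0$, then $(K+\alpha C)^2>0$, and the hypothesis and the Hodge index theorem give $(K+\alpha C)\cdot H>0$. Consider
$$G=\pi^*(K+\alpha C)-\sum(\alpha m_i-1)^+E_i\ \le\ K_Y+\alpha\widetilde C .$$
Since $(\alpha m_i-1)^+\le\alpha(m_i-1)$, we have $G^2\ge V>0$. Also $G\cdot\pi^*H>0$. So $G$ is big, and Proposition 1 gives $F(\alpha)\ge0$. This proves the Claim.

*Rational surfaces.* Here $a=3c_2-K^2$ and $3c_2+6\alpha\gamma\ge9-6>0$. It therefore suffices to check the hypothesis of the Claim.

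Suppose $(K+\alpha C)^2>0$. Since $K\cdot C\ge0$ and $(K+C)\cdot C=2p_a-2\ge0$, the function $y\mapsto(K+yC)^2$ is non-decreasing on $[0,1]$. It is thus positive on $[\alpha,1]$, so $(K+yC)\cdot H$ does not vanish on that interval. Riemann–Roch gives $h^0(K+C)\ge p_a\ge1$. Hence $(K+yC)\cdot H$ is positive at $y=1$, and so also at $y=\alpha$.

*Irrational ruled surfaces.* Let $q\ge1$ be the genus of the base and $\Phi$ the fibre class. Put $r=\rho-2$ and $m=C\cdot\Phi$. Then
$$K^2=8(1-q)-r,\qquad c_2=4(1-q)+r,\qquad a=4r+4\ge3c_2-K^2 .$$
Admissibility gives $m\ge2$, and Hurwitz's formula gives $\gamma\ge m(q-1)$.

If $\alpha m\ge2$, then $(K+\alpha C)\cdot\Phi\ge0$, so the Claim applies. Moreover $3c_2+6\alpha\gamma\ge12(1-q)+12(q-1)=0$. This proves (2).

If $\alpha m<2$, put $\nu=k-2\gamma=2\delta-C^2$. Since $(mK+2C)\cdot\Phi=0$, the Hodge index theorem gives
$$0\ge(mK+2C)^2=m^2K^2+4m(\nu+2\gamma)+4(2\delta-\nu)\ge4(m-1)\nu-m^2r .$$
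Hence $\nu\le mr/2$. The left side of (2) is then at least
$$a-(2\alpha-\alpha^2)\nu\ge a-\alpha mr\ge a-2r>0 .$$

*Optimising in $\alpha$.* Put $u=k-3\gamma$ and suppose $u>0$. Let $t'\ge t$ satisfy $\gamma+t'\ge0$. Inequality (2) also holds with $t'$ in place of $t$, and the choice $\alpha=u/(u+\gamma+t')$ gives
$$u^2\le a(u+\gamma+t').\tag{7}$$
With $t'=t$ this is (3). For $u\le0$, (3) is trivial. ∎

*Proof of the Corollary.* We have $k=2p_a-2-C^2>0$, so Theorem A applies. Put $v=-C^2-\gamma$, so that $u=v+2\delta$. If $u\le0$, then $\gamma>0$ and both assertions are trivial. Otherwise (7) with $t'=\delta$ gives
$$u^2\le a(u+\gamma+\delta).$$
Since $2\delta\le u+\gamma$, we get $2u^2\le3a(u+\gamma)$, which gives (1).

The second assertion says $v\le a/2+\sqrt{a^2/4+a\gamma}$. This is clear if $v\le a$. If $v>a$, then $v^2+4v\delta\le u^2\le a(v+\gamma)+3a\delta$. Hence $v^2\le a(v+\gamma)$, as required. ∎

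*Proof of Theorem B.* Put $\theta=\epsilon/(3+\epsilon)$. The curves in question satisfy $u\ge\theta k$. If $k>0$, then (7) with $t'=t+1$ gives
$$\theta^2k^2\le a(k+3+t)\le a(k+3+M)+a\eta k^2 .$$
Since $a\eta<\theta^2$, the canonical degree $k$ is bounded above. A multiple of $K$ is the sum of an ample and an effective divisor. So the curves have bounded degree and lie in finitely many components of the Hilbert scheme.

Suppose there are infinitely many. Then infinitely many have the same $k$ and $g$, and their Zariski closure in the Hilbert scheme has a component of positive dimension. A dense open subset of that component parametrises curves with these same invariants.

Restrict to a curve in this open subset, normalise, and shrink the base. We obtain a smooth family $\mathcal C$ of genus $g$ curves and a dominant, generically finite morphism $h:\mathcal C\to X$ that maps each fibre birationally onto its image. The divisor $K_{\mathcal C}-h^*K$ is effective, so $k\le2\gamma$. Also $k>0$, because $K$ is big and the curves move. These two inequalities contradict $k\ge(3+\epsilon)\gamma$. ∎

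## 4. Torsion curves

The examples are torsion multisections of an elliptic surface, blown up repeatedly at the nodes of its singular fibres. This tower of blow-ups, and the series $\sum W^{-2}$ below, appear in the work of Burgos Gil, Kramer and Kühn on Jacobi forms [BKK]. Standard facts on elliptic fibrations can be found in [BHPV, Chapter V].

### 4.1. The curves

Let $X_0\to\mathbb P^1$ be the rational elliptic surface obtained by blowing up the nine base points of the cubic pencil
$$y^2+\lambda xy+y=x^3 .$$
This Weierstrass equation has discriminant $\lambda^3-27$ and $c_4=\lambda(\lambda^3-24)$. Its singular fibres are therefore three of type $I_1$, over $\lambda^3=27$, and one of type $I_9$, over $\infty$. Their union $D_0$ has 12 nodes. If $\Phi$ is the fibre class, then $K_{X_0}\equiv-\Phi$, so $K_{X_0}+D_0\equiv3\Phi$. Let $B^\circ$ be $\mathbb P^1$ minus the four critical values.

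For a large prime $p$, let $C_p$ be the closure of the set of points of order $p$ in the smooth fibres. It is étale over $B^\circ$, of degree
$$d=p^2-1 .$$

*The curve $C_p$ is irreducible.* The four local monodromies are transvections $x\mapsto x+m\langle x,v\rangle v$ of $\mathbb Z^2$, with $v$ primitive and $m=1,1,1,9$. Their product is the identity, so the four vectors $v$ are not all proportional. For large $p$, two of them are independent modulo $p$. The corresponding transvections generate $SL_2(\mathbb F_p)$, which is transitive on nonzero vectors.

Near an $I_m$ fibre, the fibration is the Tate curve $\mathbb C^*/q^{m\mathbb Z}$, where $q$ is a local coordinate on the base. Let $z$ be the coordinate on $\mathbb C^*$. The $l$-th node, for $0\le l<m$, has local coordinates $\xi=z/q^l$ and $\zeta=q^{l+1}/z$, with $q=\xi\zeta$. The $p$-torsion is given by $z^p=q^{mb}$ for $0\le b<p$.

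* The value $b=0$ gives $p-1$ disjoint smooth branches of $C_p$, transverse to $D_0$ at smooth points.
* For $b\ne0$, write $mb=lp+i$ with $0<i<p$. This gives one branch $(\xi,\zeta)=(\tau^i,\tau^{p-i})$ through the $l$-th node. Different values of $b$ give different values of $i$.

So $C_p$ has $8(p-1)$ branches along $D_0$, of which $4(p-1)$ pass through nodes. Since $\chi(B^\circ)=-2$, we obtain
$$\gamma(C_p)=d-4(p-1).\tag{8}$$

### 4.2. Blowing up nodes

Call $X\to X_0$ a *model* if it is obtained by successively blowing up nodes of the reduced total transform of $D_0$. Let $D\subset X$ be this reduced total transform, and let $C\subset X$ be the strict transform of $C_p$. Blowing up a node preserves the relation $K_X+D\equiv3\Phi$. Hence
$$k=3d-D\cdot C.\tag{9}$$

A node of $D$ has *type* $(v,w)$ if $q=\xi^v\zeta^w$ in its monomial coordinates. The nodes of $D_0$ have type $(1,1)$. Blowing up a node of type $(v,w)$ creates two nodes, of types $(v,v+w)$ and $(v+w,w)$. By Euclid's algorithm, the nodes that can occur over a given node of $D_0$ correspond bijectively to ordered pairs of coprime positive integers.

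By induction, each branch of $C$ through a node of type $(v,w)$ has the form $(\tau^i,\tau^j)$ with
$$vi+wj=p,\qquad i,j\ge1,\tag{10}$$
and distinct branches have distinct pairs $(i,j)$. These pairs are coprime because $p$ is prime. A branch leaves the nodes under a blow-up only when $i=j=1$. It then meets $D$ transversally, at a smooth point of $C$.

The branch $(\tau^i,\tau^j)$ meets $D$ with multiplicity $i+j$ and has $2\delta=(i-1)(j-1)$. These two numbers add up to $ij+1$. Two distinct branches at a node meet with multiplicity $\min(ij',i'j)$. Therefore
$$D\cdot C+2\delta=8(p-1)+\Sigma,\qquad \Sigma=\sum_{\text{nodes}}\ \sum_{(i,j),(i',j')}\min(ij',i'j),$$
where the inner sum is over ordered pairs of branches through the node, equal pairs included. Combining this with (8), (9) and $C^2=2\gamma+2\delta-k$ gives
$$C^2=-d+\Sigma.\tag{11}$$

### 4.3. Choosing the model

For a node of type $(v,w)$ put
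$$\ell=\frac1{vw},\qquad W=vw(v+w).$$
The number $W$ increases under blowing up. Let $X_n$ be the model obtained by blowing up all nodes with $W\le n^{3/2}$.

**Lemma 2.** *We have $\rho(X_n)\le10+48n$. Summing over the nodes of $D\subset X_n$, as $n\to\infty$,*
$$\sigma_n:=\sum\ell^3=O(n^{-2}),\qquad \mu_n:=\sum\frac{\ell}{\min(v,w)}\longrightarrow0 .$$

*Proof.* If $v\le w$ and $W\le T$, then $v\le T^{1/3}$ and $w\le\sqrt{T/v}$. So the number of ordered pairs with $W\le T$ is at most
$$2\sum_{v\le T^{1/3}}\sqrt{T/v}\le4T^{2/3}.$$
This gives the bound on $\rho$.

A blow-up replaces $\ell$ by two values $\ell',\ell''$ satisfying
$$\ell=\ell'+\ell'',\qquad \ell^3=\ell'^3+\ell''^3+3W^{-2}.$$
In particular $\sum\ell=12$ on every model. Since $\ell^2\le2/W$, the largest $\ell$ on $X_n$ tends to 0, and so $\sigma_n\to0$. Telescoping, and then summing over dyadic ranges of $W$, gives
$$\sigma_n=36\sum_{\gcd(v,w)=1,\ W>n^{3/2}}W^{-2}=O\big((n^{3/2})^{-4/3}\big)=O(n^{-2}).$$

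For $\mu_n$, fix an integer $J$. The number of components of $D$ that have multiplicity at most $J$ in their fibre is bounded independently of $n$. Each of them contains at most two nodes. So the nodes with $\min(v,w)\le J$ contribute $o(1)$ to $\mu_n$. The other nodes contribute at most $12/J$. Since $J$ is arbitrary, $\mu_n\to0$. ∎

**Lemma 3.** *Let $\epsilon\in(0,1)$.*

1. *There is $n$ such that $k\ge(3-\epsilon)d$ on $X_n$, for all large $p$.*
2. *There is an integer $A$ such that $C^2\le-(1-\epsilon)d$ and $k\ge(3-\epsilon)d$ on $X_{Ap}$, for all large $p$.*
3. *There is a model with $\rho=O(p\log^3p)$ on which $C$ is smooth and $C^2=-d$.*

*Proof.* Let $h$ be the number of branches of $C$ through a node of type $(v,w)$. In (10), the integer $i$ lies in $(0,p/v)$ and in a fixed class modulo $w$. Hence $h\le p\ell+1$.

(1) By (10), $i+j\le p/\min(v,w)$. So
$$D\cdot C\le8p+\sum\frac{(p\ell+1)\,p}{\min(v,w)} .$$
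For fixed $n$ this gives $\limsup_p (D\cdot C)/d\le\mu_n$. Choose $n$ with $\mu_n<\epsilon$ and use (9).

(2) By (10), $ij\le p^2\ell/4$. Hence $\min(ij',i'j)\le\sqrt{ij\,i'j'}\le p^2\ell/4$, and so $\Sigma\le\frac{p^2}4\sum h^2\ell$.

If $h\ge2$, then $h\le2p\ell$. At most $4p$ nodes have $h=1$. Applying Hölder's inequality to the latter nodes, we get on $X_n$
$$\sum h^2\ell\le4p^2\sigma_n+(4p)^{2/3}\sigma_n^{1/3}.$$
For $n=Ap$, the right side is $O(A^{-2/3})$ by Lemma 2, uniformly in $p$. So for large $A$, (11) gives $C^2\le-(1-\epsilon/2)d$. By (8), for large $p$,
$$k\ge2\gamma-C^2\ge(3-\epsilon/2)d-8(p-1)\ge(3-\epsilon)d .$$

(3) Blow up nodes for as long as $C$ passes through one. Each node blown up gives a solution $(v,w,i,j)$ of (10), so the process stops. Let $d_0$ denote the divisor function. The number of blow-ups is at most
$$12\sum_{l=1}^{p-1}d_0(l)\,d_0(p-l)\le12\sum_{l<p}d_0(l)^2=O(p\log^3p).$$
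At the end $C$ is smooth and $\Sigma=0$. ∎

## 5. Proofs of Theorems C and D

*Proof of Theorem C.* For $\mathbb P^2$, part 2 follows from Lemmas 2 and 3(2), since $\gamma\le d$ and $\gamma\sim p^2$.

For general type, consider the extension of degree 8
$$\mathcal K=\mathbb C(X_0)\big(\sqrt y,\ \sqrt[4]{\lambda^3-27}\big).$$
On each smooth fibre, $y$ has divisor $3Q-3O$, where $O$ is the origin and $Q=(0,0)$ has order 3. So a surface with function field $\mathcal K$ is fibred in curves of genus 2 over the genus 3 curve $s^4=\lambda^3-27$. It is of general type by subadditivity of the Kodaira dimension [BHPV, III.18]. Let $S$ be its minimal model.

For a model $X$, let $f:\widehat X\to X$ be the minimal resolution of the normalisation of $X$ in $\mathcal K$. Then $\widehat X$ is a blow-up of $S$.

We first estimate $a(\widehat X)$. Away from the preimages of the 12 nodes of $D_0$, the surface $\widehat X$ does not depend on $X$. At most 8 curves dominate each component of $D$. Over each node of $D$, the normalisation has at most 8 points, and these are at worst cyclic quotient singularities of bounded order [BHPV, III.5]. Hence $\rho(\widehat X)=O(\rho(X))$. Since $a-4\rho$ is unchanged by blowing up,
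$$a(\widehat X)=O(\rho(X)).\tag{12}$$

Let $\Gamma\subset\widehat X$ be a curve dominating $C$, with degree $e\le8$. Over $B^\circ$, the map $f$ is étale away from $O$ and $Q$, and $C$ avoids both. So $\Gamma$ is étale of degree $ed$ over $B^\circ$. Hurwitz's formula gives
$$e\,\gamma(C)\le\gamma(\Gamma)\le ed .$$
The singular points of $\Gamma$ lie over $D$, so there are at most $8e(p-1)=O(\sqrt{g(\Gamma)})$ of them.

The divisors $K_{\widehat X}-f^*K_X$ and $f^*C-\Gamma$ are effective and do not contain $\Gamma$. Therefore
$$K_{\widehat X}\cdot\Gamma\ge e\,K_X\cdot C,\qquad \Gamma^2\le e\,C^2 .$$
Part 1 now follows from Lemma 3(1), on the fixed surface $\widehat{X}_n$. Part 2 follows from Lemma 3(2), Lemma 2 and (12), on the surfaces $\widehat X_{Ap}$. ∎

To prove Theorem D we must replace infinitely near points by distinct ones.

**Lemma 4.** *Let $X$ be obtained from $\mathbb P^2$ by $n$ successive point blow-ups, and let $C\subset X$ be a curve. After at most $2n$ further blow-ups at points outside $C$, the surface is isomorphic to a blow-up of $\mathbb P^2$ at distinct points.*

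*Proof.* Let $b$ be the number of points of $\mathbb P^2$ over which $X\to\mathbb P^2$ is not an isomorphism. If $b=n$, we are done. Otherwise, more than one blow-up occurs over some point $o$.

Blow up $X$ at two general points $o',o''$, obtaining $X'$. Let $T$ be the blow-up of $\mathbb P^2$ at $o,o',o''$. By generality, $X'\to T$ is an isomorphism near the strict transforms of the three lines joining these points. Contracting those three curves gives a new morphism $X'\to T\to\mathbb P^2$.

This morphism consists of $n+2$ blow-ups. It fails to be an isomorphism over at least $b+3$ distinct points: the $b-1$ other old points, at least one point coming from the exceptional curve over $o$, and the images of the three lines. So $n-b$ has dropped by at least one. Repeat the construction at most $n$ times. ∎

*Proof of Theorem D.* Take $\epsilon=\frac12$ in Lemma 3(2), and apply Lemma 4. We obtain a blow-up of $\mathbb P^2$ at no more than $3(9+48Ap)$ distinct points, containing a curve with $C^2\le-(p^2-1)/2$. This curve has positive genus, so it is the strict transform of an irreducible plane curve.

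Given a large $r$, take the largest prime $p$ with $3(9+48Ap)\le r$, and add points off the curve to reach exactly $r$ points. By Bertrand's postulate, $p$ is at least a fixed multiple of $r$. This proves the first assertion.

For the last assertion, use Lemma 3(3) instead. We get an irreducible plane curve and $r=O(p\log^3p)$ distinct points such that the strict transform is smooth, with self-intersection $-d$. All singular points of the plane curve are among these $r$ points. Omitting the other points raises the self-intersection by at most $r$. For large $p$ it is then still negative, so between 1 and $r$ points remain. The quotient is therefore at most $(r-d)/r$, which tends to $-\infty$. ∎
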